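\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac12}
\newcommand{\nproof}{\noindent{\bf Proof:\ }}
\newcommand{\nqed}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title[Invertible shifts and the variational formula]{Invertible adapted shifts and the variational formula on Wiener space: one bit is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Wiener space $(W,H,\mu)$, consider a functional $f$ whose Gibbs measure $d\nu=e^{-f}d\mu/E[e^{-f}]$ has finite entropy. We prove that $\nu$ is always the image of $\mu$ under an almost surely invertible adapted shift $U=I_W+u$, and that over all such shifts
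$$
\min E\Big[f\circ U+\half|u|_H^2\Big]=-\log E[e^{-f}]+s(\nu)\log 2\,.
$$
The minimum is attained, and $s(\nu)$ is the probability that the innovation of $\nu$ fails to determine the path. The constant $\log2$ comes from an integrality theorem: the energy of an invertible adapted shift equals its entropy plus $E[\log N]$, where $N$ is integer valued. This corrects \"Ust\"unel's entropy criterion for left invertibility. We also give an almost sure form of the variational formula. The equation $f\circ U+\delta u+\half|u|_H^2=c$ has an adapted solution for every $c>-\log E[e^{-f}]$. For such $c$, it has an invertible solution with law $\nu$ if and only if $e^cE[e^{-f}]$ is an integer.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

\noindent
Let $\mu$ be the Wiener measure on $W=C_0([0,1],\R^d)$ and let $H$ be its Cameron--Martin space. An adapted perturbation of identity (API) is a map $U=I_W+u$, where $u:W\to H$ has an adapted derivative $\dot u$. We call $U$ {\bf invertible} if $S\circ U=I_W$ $\mu$-a.s.\ for some Borel map $S$. This is the left invertibility of \cite{U14}, and it makes $U$ an isomorphism of $(W,\mu)$ onto $(W,U\mu)$. For a measurable $f:W\to\R\cup\{+\infty\}$ with $0<E[e^{-f}]<\infty$, put
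$$
F=-\log E[e^{-f}],\qquad d\nu=e^{F-f}d\mu,\qquad
\Lambda(u)=f\circ U+\delta u+\half|u|_H^2,
$$
where $\delta u$ is the It\^o integral of $\dot u$. Let $J(u)=E[\Lambda(u)]$. If $u$ has finite energy, this is the usual cost $E[f\circ U+\half|u|_H^2]$.

Bou\'e and Dupuis \cite{BD} proved that $F$ is the infimum of $J$ over the drifts of finite energy when $f$ is bounded; see also \cite{Le}. \"Ust\"unel \cite[Theorem 7]{U14} proved this for $f\in L^p$ and $e^{-f}\in L^q$ with conjugate exponents, and Hariya and Watanabe \cite{HW} for $f,e^{-f}\in L^1$. Criens, Hartmann and Kupper \cite{CHK} have a multiplicative analogue for arbitrary nonnegative functionals. The second half of the main result of \cite{U14} describes the minimizer, when there is one. It has three properties: $U$ is invertible, $U\mu=\nu$, and $\Lambda(u)$ is almost surely constant. By Tsirelson's example \cite{Ts}, there may be no minimizer.

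In this paper we find, for every $f$, exactly at which costs any two or all three of these properties can be obtained. The answer involves one number. Under $\nu$, the canonical process is a Brownian motion $V$, its innovation, plus an adapted drift. Let $s(\nu)$ be the probability that the conditional law of the path given $V$ is not a Dirac mass. Our main result, Theorem \ref{main}, is the following table.
\begin{center}
\medskip
\begin{tabular}{l|l}
properties required of $U$ & finite values of $J(u)-F$\\ \hline
invertible, law $\nu$ & $[\,s(\nu)\log 2,\infty)$\\
invertible, $\Lambda(u)$ constant & $(0,\infty)$\\
law $\nu$, $\Lambda(u)$ constant & $(0,\infty)$\\
invertible, law $\nu$, $\Lambda(u)$ constant & $\{\log2,\log3,\log4,\dots\}$
\end{tabular}
\medskip
\end{center}
The value $0$ is to be added to the last three lines exactly when $s(\nu)=0$. The first line says that {\bf among the invertible shifts with law $\nu$ a minimizer always exists, and its cost exceeds $F$ by at most $\log 2$}. For Tsirelson's drift the excess is exactly $\log2$. The next two lines replace the variational formula by an almost sure identity, whose expectation gives back the formula without any further integrability hypothesis.

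The integers in the last line have the following origin. Write $\rho(-\delta u)=\exp(-\delta u-\half|u|_H^2)$. We show in Theorem \ref{index} that every invertible API has a random {\bf index} $N\in\{1,2,\dots\}$ such that
$$
\frac{dU\mu}{d\mu}\circ U\;\rho(-\delta u)=\frac1N,\qquad
\half E[|u|_H^2]=H(U\mu|\mu)+E[\log N],
$$
where $H(\cdot|\mu)$ is the relative entropy. Moreover $N=1$ a.s.\ if and only if the inverse is adapted. In \cite{U09}, invertibility was shown to be equivalent to the equality of energy and entropy when $E[\rho(-\delta u)]=1$. Theorem 3 of \cite{U14}, which builds on work of Lassalle (cf.\ \cite{La}), states the equivalence without this condition. Its proof takes the inverse to be adapted, and Example \ref{ex} shows that the statement is false unless this is assumed. In fact every $\nu\ll\mu$ is the law of an invertible API with any given constant index $n\ge2$ (Theorem \ref{exist}). Theorem 8 of \cite{U14}, where the inverse is required to be adapted, is not affected.

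The representation of a density by an API was studied in \cite{FUZ,U09}, and optimal transport gives invertible shifts which are not adapted \cite{FU2}. Beiglb\"ock and Lacker \cite{BL} approximate causal couplings by adapted maps; here the law and the pathwise cost must be kept exactly, and the map must be injective. We use the Baire category method by which Burton and Rothstein \cite{BR} proved Ornstein's isomorphism theorem, together with Tsirelson's device of storing information in the fine digits of an increment. The closest antecedent of the index known to us is a theorem of Brossard and Leuridan \cite[Th\'eor\`eme 3]{BrL}: given its innovations and its remote past, a Markov chain indexed by $\mathbb Z$ has a law which is diffuse or uniform on a finite set.

\section{\bf Preliminaries and notation}

\noindent
We write $(W_t)$ for the canonical process, $(\calF^0_t)$ for its filtration, and $(\calF_t)$ for the usual augmentation under the measure in use. The path $w$ stopped at $t$ is $w^t$, and $[w]_t$ is the set of paths equal to $w$ on $[0,t]$.

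Under $\mu$, all optional processes and all stopping times are predictable \cite[Chapter V]{RY}. Under $\mu$ or any $\nu\ll\mu$, a predictable process is indistinguishable from an $(\calF_t^0)$-predictable one, and likewise for predictable times \cite[Lemma I.2.17]{JS}. We always choose such versions. They satisfy
\begin{equation}\label{raw}
Y_t(w')=Y_t(w)\quad\text{whenever }w'\in[w]_t .
\end{equation}

The drifts $u$ of the API form the space $L_a^0(\mu,H)$, and $L^2_a(\mu,H)$ is the subspace of those with finite energy $\half E[|u|_H^2]$. Put
$$
\ell_t(u)=\int_0^t\dot u_r\,dW_r+\half\int_0^t|\dot u_r|^2dr,\qquad \ell(u)=\ell_1(u)=-\log\rho(-\delta u).
$$
Girsanov's theorem and localization give $U\mu\ll\mu$. Let $g\geq0$ be integrable and $g_t=E[g|\calF_t]$. By the It\^o representation and It\^o's formula, $e^{-\ell_t(u)}g_t\circ U$ is a nonnegative local martingale, hence a supermartingale. In particular
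\begin{equation}\label{gir}
E[e^{-\ell(u)}g\circ U]\le E[g]\qquad\text{for every measurable }g\ge0 .
\end{equation}
These facts also hold for drifts adapted to a larger filtration in which $(W_t)$ is a Brownian motion. If $T=I_W+\xi$ is another API, then so is $U\circ T=I_W+\xi+u\circ T$, and
\begin{equation}\label{comp}
\ell(\xi+u\circ T)=\ell(u)\circ T+\ell(\xi).
\end{equation}

\begin{lemma}\label{energy}
For $u\in L^0_a(\mu,H)$ we have $E[\ell(u)]=\half E[|u|_H^2]$ in $[0,\infty]$.
\end{lemma}
\nproof
The negative part of $\ell(u)$ is integrable by (\ref{gir}), and the identity is clear if the energy is finite. Let $Y_t=-\int_0^t\dot u\,dW-\frac14\int_0^t|\dot u|^2dr$. Since $e^{Y/2}$ is a supermartingale, $\sup_tY_t$ has an exponential tail. As $\frac14|u|_H^2\le\ell(u)+\sup_tY_t$, the energy is finite whenever $\ell(u)$ is integrable.
\nqed

Let $\nu=L\mu$ be a probability, and write $L_t=E[L|\calF_t]=1+\int_0^t\alpha\,dW$. We have $\inf_tL_t>0$ $\nu$-a.s. The F\"ollmer drift \cite{Fo} of $\nu$ is $b^\nu_t=\alpha_t/L_t$. Its primitive $h^\nu$ belongs to $H$ $\nu$-a.s., and we set $h^\nu=0$ on $\{L=0\}$. Under $\nu$, the innovation $V=V^\nu=I_W-h^\nu$ is an $(\calF_t)$-Brownian motion, a property which characterizes $b^\nu$, and
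\begin{equation}\label{logL}
\log L_t=\int_0^tb^\nu\,dV+\half\int_0^t|b^\nu|^2dr .
\end{equation}
If $U$ is an API with $U\mu=\nu$, then $V\circ U=I_W+\xi$, with $\xi=u-h^\nu\circ U$, is an API which preserves $\mu$. From (\ref{logL}),
\begin{equation}\label{split}
\ell_t(u)=\log L_t\circ U+\ell_t(\xi).
\end{equation}

\begin{definition}
Let $\kappa(w,\cdot)$ be the conditional law of the path under $\nu$, given $V=w$. We put
$$
D_\nu=\{x\in W:\kappa(Vx,\cdot)\text{ is not a Dirac mass}\},\qquad s(\nu)=\nu(D_\nu).
$$
We call $\nu$ {\bf strong} if $s(\nu)=0$, that is, if the path is $\nu$-a.s.\ a function of its innovation.
\end{definition}

\begin{remark}\label{unif}
Let $\nu\ll\mu$ and $r<t$. Under $\nu$, the first coordinate of $W_t$ has an absolutely continuous conditional law given $\calF_r$. Evaluating the conditional distribution function at this coordinate gives an $\calF_t$-measurable uniform variable independent of $\calF_r$. In the same way, if $\phi$ takes finitely many values, there is a uniform variable on $(W,\nu)$ independent of $\calF_r\vee\sigma(\phi)$.
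\end{remark}

\section{\bf The index of an invertible shift}

\begin{theorem}\label{index}
Let $U=I_W+u$ be an invertible API and let $U\mu=\nu=L\mu$. Then the index $N=e^{\ell(u)}/L\circ U$ is almost surely a positive integer, and
\begin{equation}\label{defect}
\half E[|u|_H^2]=H(\nu|\mu)+E[\log N].
\end{equation}
The following are equivalent: {\rm(i)} $N=1$ a.s.; {\rm(ii)} $U$ has an adapted inverse; {\rm(iii)} $E[\rho(-\delta u)]=\mu(L>0)$.
\end{theorem}
\nproof
{\it Step 1.} Consider first any API $U$, invertible or not, with $|u|_H$ bounded. The probability $Q=e^{-\ell(u)}\mu$ is equivalent to $\mu$ and makes $U$ an $(\calF_t)$-Brownian motion. Let $K(x,\cdot)$ be the conditional law of $w$ under $Q$, given $U=x$. We claim that, for almost every $x$, the mass of each atom of $K(x,\cdot)$ is the reciprocal of an integer.

For $t<1$ let $[w]_{t+}=\bigcup_{r>t}[w]_r$. The function $m_t(w)=K(Uw,[w]_t)$ is nonincreasing in $t$, with right limit $m_{t+}(w)=K(Uw,[w]_{t+})$. Under $Q$, the increments of $U$ after $t$ are independent of $\calF_t$. Hence the restriction of $K(Uw,\cdot)$ to $\calF_t^0$ is a.s.\ a function of $(Uw)^t$, and $m_t$ is $\calF_t$-measurable. The process $(m_{t+})$ is therefore adapted and right continuous, so it is predictable. By (\ref{raw}), there is a Borel set $W_0$ of full measure such that
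\begin{equation}\label{equal}
m_{t+}(w')=m_{t+}(w)\quad\text{for all }t<1\text{ and all }w,w'\in W_0\text{ with }w'\in[w]_t .
\end{equation}

For almost every $x$, the measure $K(x,\cdot)$ is carried by $\Gamma=W_0\cap U^{-1}\{x\}$. Fix such an $x$ and an atom $w\in\Gamma$, whose mass is $m_1(w)>0$. For $w'\in\Gamma\setminus\{w\}$, let $t<1$ be the largest time with $w'\in[w]_t$, and call $[w']_{t+}$ a branch leaving $w$ at time $t$. Distinct branches are disjoint, and the branches cover $\Gamma\setminus\{w\}$. By (\ref{equal}), each branch leaving at time $t$ has mass $m_{t+}(w)\ge m_1(w)$. So there are finitely many branches. Suppose that they leave at the times $t_1<\dots<t_k$, with $n_i-1$ branches at $t_i$, and put $t_{k+1}=1$. Then
$$
m_{t_1}(w)=1,\qquad m_{t_i}(w)=n_i\,m_{t_i+}(w)=n_i\,m_{t_{i+1}}(w).
$$
Hence $m_1(w)=1/(n_1\cdots n_k)$, which proves the claim.

{\it Step 2.} Now let $U$ be invertible, with inverse $S$. The definition of $N$ gives, for Borel functions $g,\varphi\ge0$,
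\begin{equation}\label{cv}
E[e^{-\ell(u)}\varphi\; g\circ U]=\int_{\{L>0\}}g\cdot(\varphi/N)\circ S\,d\mu .
\end{equation}
Let $u_k$ be $u$ stopped when $\int_0^t|\dot u|^2dr$ reaches $k$, and let $K_k$ be the kernel of Step 1 for $U_k=I_W+u_k$. On the set $A_k=\{|u|_H^2<k,\ S\circ U=I_W\}$ we have $U_k=U$ and $\ell(u_k)=\ell(u)$. For $\varphi=1_{A_k}$, the left side of (\ref{cv}) thus equals $\int g(x)K_k(x,A_k)\mu(dx)$. It follows that $K_k(Uw,A_k)=1/N(w)$ for almost every $w\in A_k$. The fibre $U_k^{-1}\{Uw\}$ meets $A_k$ only at $w$. So $1/N(w)$ is the mass of an atom, and $N(w)$ is an integer by Step 1. The sets $A_k$ cover almost all of $W$.

{\it Step 3.} Lemma \ref{energy}, applied to $\ell(u)=\log L\circ U+\log N$, gives (\ref{defect}). Taking $g=\varphi=1$ in (\ref{cv}) shows that (i) and (iii) are equivalent. By (\ref{split}), $\log N=\ell(\xi)$. So by Lemma \ref{energy}, (i) holds if and only if $\xi=0$, that is, $V\circ U=I_W$. This implies (ii). Conversely, an adapted inverse $S$ is an $(\calF_t)$-Brownian motion under $\nu$. Then $S-V$ is a continuous martingale of finite variation, so $S=V$.
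\nqed

\noindent
The next result bounds the index from below in terms of the law alone.

\begin{theorem}\label{lower}
If $U$ is an invertible API with $U\mu=\nu$, then $N\ge 1+1_{D_\nu}\circ U$ almost surely.
\end{theorem}
\nproof
Let $A=\{N=1\}$ and $C=\{L>0,\ N\circ S=1\}$, so that $A=\{U\in C\}$ a.s. We first show that $\xi=0$ on $A$. If $g\ge0$ is bounded and vanishes outside $C$, then (\ref{cv}) gives equality in (\ref{gir}). Hence the supermartingale $e^{-\ell_t(u)}g_t\circ U$ is a martingale.

Fix $t$ and a bounded $\calF^0_t$-measurable $\varphi\geq0$. Put $c_t=\mu(C|\calF_t)$ and $g=1_C\cdot\varphi\circ S$. Since $g\circ U=\varphi\cdot 1_C\circ U$, the martingale property for $g$ and for $1_C$ gives $g_t\circ U=\varphi\cdot c_t\circ U$. As $g_t=0$ on $\{L_t=0\}$, we get
$$
E[\varphi\; c_t\circ U\;e^{-\ell_t(u)}]=E[g]=E\Big[\frac{g_t\circ U}{L_t\circ U}\Big]=E\Big[\varphi\,\frac{c_t\circ U}{L_t\circ U}\Big].
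$$
Since $\varphi$ is arbitrary, (\ref{split}) shows that $\ell_t(\xi)=0$ a.s.\ on $\{c_t\circ U>0\}$, and this set contains $A$ up to a null set. So the continuous semimartingale $(\ell_t(\xi))$ vanishes identically on $A$, and so does its quadratic variation $|\xi|_H^2$.

Thus $T=V\circ U$ is the identity on $A$. Since $T$ preserves $\mu$, we have $T^{-1}A=A$ a.s., and therefore $U=U\circ T$ a.s.\ on $\{T\in A\}$. The pair $(T,U)$ has the law of $(Vx,x)$ under $\nu$. Consequently $\kappa(w,\cdot)$ is the Dirac mass at $Uw$ for almost every $w\in A$. As $VUw=w$ there, $Uw\notin D_\nu$.
\nqed

\begin{example}\label{ex}
Here is an explicit shift of index $2$, with $d=1$. It hides one bit before time $1/2$ and reveals it at time $1$. For $k\ge1$, let $a_k(w)\in\{0,1\}$ be the parity of $\lfloor 2^{k+1}(w(2^{-k})-w(2^{-k-1}))\rfloor$, and put $\dot u=a_{k+1}$ on $(2^{-k-1},2^{-k}]$. Then
$$
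a_k(Uw)=a_k(w)+a_{k+1}(w)\pmod 2 .
$$
On $[1/2,1]$, let $U$ solve the equation of Brownian motion conditioned on the event $(-1)^{a_1(w)}(U_1-U_{1/2})>0$. Its drift is smooth before time $1$, so the solution is strong, and $\ell(u)-\ell_{1/2}(u)=\log2$ by (\ref{logL}). The energy of $u$ is finite. The path $Uw$ determines $a_1(w)$, then all the $a_k(w)$, and then $w$. So $U$ is invertible.

Let $T$ be the API with drift $2\dot u-1$ on $[0,1/2]$ and $0$ afterwards. It changes every $a_k$ and leaves $U|_{[0,1/2]}$ unchanged. By (\ref{comp}) and Girsanov's theorem, it preserves the probability $Q=e^{-\ell_{1/2}(u)}\mu$. So under $Q$, the bit $a_1$ is fair and independent of the Brownian motion $U|_{[0,1/2]}$. It follows that $U$ is a $Q$-Brownian motion on $[0,1]$, in its own filtration. Therefore $E[e^{-\ell(u)}g\circ U]=\half E[g]$ for all $g\geq0$. By (\ref{cv}), $U\mu$ is equivalent to $\mu$ and $N=2$, so that
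$$
\half E[|u|_H^2]=H(U\mu|\mu)+\log2 .
$$
\end{example}

\section{\bf Conditioning and strong solutions}

\noindent
We show here that every $\nu\ll\mu$ becomes strong after conditioning on a suitable set. The first step is a uniformly small change of the density.

\begin{lemma}\label{approx}
Let $\gamma\ll\mu$ be a probability, $0\le s<t\le1$ and $\eta>0$. There is an $\calF_t$-measurable $M$ with $|\log M|\le\eta$ and $E_\gamma[M|\calF_s]=1$ such that, under $M\gamma$, the stopped path $x^t$ is a.s.\ a function of $x^s$ and $(V^{M\gamma}x)^t$.
\end{lemma}
\nproof
We work under $\gamma$ and write $b=b^\gamma$. Choose elementary processes $\beta^k$ with $\int_0^1|\beta^k-b|^2dr\to0$ in probability. Each is a finite sum of terms $\alpha_i1_{(r_i,r_{i+1}]}$, with $\alpha_i$ bounded and $\calF^0_{r_i}$-measurable. The processes
$$
Y^k=\int_0^\cdot(\beta^k-b)\,dV^\gamma-\half\int_0^\cdot|\beta^k-b|^2dr
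$$
tend to $0$ uniformly in probability. After passing to a subsequence, the times $\sigma_k=t\wedge\inf\{r:|Y^k_r|\ge2^{-k-1}\eta\}$, $k\geq1$, satisfy $\gamma(\sigma_k<t)\le2^{-k}$. Put $\tau_0=s$ and $\tau_k=\tau_{k-1}\vee\sigma_k$. Almost surely, $\tau_k=t$ for large $k$.

Let $\beta=\beta^k$ on $(\tau_{k-1},\tau_k]$ and $\beta=b$ outside $(s,t]$. Define $Y$ from $\beta$ as $Y^k$ was defined from $\beta^k$. If $(\tau_{k-1},\tau_k]$ is not empty, it ends at $\sigma_k$, so it contributes at most $2^{-k}\eta$ to $|Y|$. Thus $|Y|\le\eta$, and $e^Y$ is a martingale equal to $1$ at time $s$. Take $M=e^{Y_t}$. By Girsanov's theorem, $b^{M\gamma}=\beta$.

Let $W_0$ be a Borel set of full measure on which all the $Y^k$ are continuous, $\tau_k=t$ eventually, and $V^{M\gamma}=I_W-\int_0^\cdot\beta\,dr$. Suppose that $x,x'\in W_0$ agree on $[0,s]$ and that their innovations agree on $[0,t]$. Let $r$ be the largest time with $x'\in[x]_r$, and suppose that $r<t$. By (\ref{raw}), the least $k$ with $\sigma_k>r$ is the same for both paths, and for both $\tau_{k-1}\le r<\tau_k$. On a short interval to the right of $r$, the elementary process $\beta^k$ depends only on the path up to $r$. So $\beta(x)=\beta(x')$ on such an interval, and then $x=x'$ on it. This contradicts the choice of $r$.

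Hence $x^s$ and $(V^{M\gamma}x)^t$ determine $x^t$ on $W_0$. The dependence is Borel by Blackwell's theorem.
\nqed

\begin{theorem}\label{lusin}
Let $\nu\ll\mu$ be a probability, let $\nu(A_0)=p\in(0,1)$ and let $\eps\in(0,1)$. There is a set $A$ with $\nu(A)=p$ and $\nu(A\triangle A_0)\le9\eps$ such that $\nu(\cdot|A)$ is strong.
\end{theorem}
\nproof
Choose $0=t_0<t_1<\cdots$, increasing to $1$, such that $Z_0=\nu(A_0|\calF_{t_1})$ satisfies $E_\nu|Z_0-1_{A_0}|\le\eps$. We construct a $\nu$-martingale $(R_j,\calF_{t_j})$ with $R_0=p$, such that each $R_j$ takes its values in a compact subinterval of $(0,1)$.

Suppose that $R_j$ is given. If $j\ge1$, use Remark \ref{unif} to choose an $\calF_{t_{j+1}}$-measurable $Z_j\in\{0,1\}$ with $E_\nu[Z_j|\calF_{t_j}]=R_j$. If $j=0$, use the variable $Z_0$ above. With $\eps_j=2^{-j}\eps$, let $R'=(1-\eps_j)Z_j+\eps_jR_j$, which stays away from $0$ and $1$. Apply Lemma \ref{approx} to $\gamma=R'\nu/p$ on $[t_j,t_{j+1}]$ and put $R_{j+1}=MR'$. Then
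$$
E_\nu[R_{j+1}|\calF_{t_j}]=E_\gamma[M|\calF_{t_j}]\,E_\nu[R'|\calF_{t_j}]=R_j .
$$
For $\eta$ small enough, $R_{j+1}$ stays away from $0$ and $1$, and $|R_{j+1}-Z_j|\le2\eps_j$.

By the last bound, the limit of the martingale is an indicator $1_A$, and $\nu(A)=p$. We have $E_\nu|R_1-1_{A_0}|\le3\eps$ and
$$
E_\nu|1_A-R_1|=2E_\nu[R_1(1-R_1)]\le2E_\nu|R_1-1_{A_0}| ,
$$
so $\nu(A\triangle A_0)\le9\eps$. On $\calF_{t_{j+1}}$, the measure $\nu(\cdot|A)$ coincides with the measure $M\gamma$ of step $j$. The two therefore have the same innovation up to $t_{j+1}$. By induction, each $x^{t_j}$ is a function of the innovation of $\nu(\cdot|A)$. By continuity, so is $x$.
\nqed

\section{\bf Shifts with a prescribed law and index}

\noindent
We shall find our shifts as generic points of a space of couplings. Denote by $(w,h)$ the coordinates of $W\times H$, and put $x=w+h$. Let $\calC$ be the set of probabilities on $W\times H$ under which $w$ is a Brownian motion in the filtration of $(w,h)$. We use weak convergence, with the norm topology on $H$. The independence of $(w^t,h^t)$ and of the later increments of $w$ can be tested on bounded continuous functions. So $\calC$ is closed and convex, and it is a Polish space.

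Under $\pi\in\calC$, put $\ell=\int_0^1\dot h\,dw+\half|h|_H^2$. For $\nu=L\mu$ and $0<p\le1$, let
$$
\calC_p(\nu)=\{\pi\in\calC:\ x\text{ has law }\nu\text{ and }p\,e^{\ell}=L(x)\ \pi\text{-a.s.}\}.
$$
By (\ref{logL}), the law $\pi_\nu$ of $(V^\nu,h^\nu)$ under $\nu$ belongs to $\calC_1(\nu)$.

For a random variable $z$ with values in a Polish space, put
$$
\Delta(h|z)=\inf_g E\Big[\Big|\frac{h}{1+|h|_H}-g(z)\Big|_H^2\Big],
$$
where $g$ runs over the bounded continuous $H$-valued maps. This is the mean conditional variance of $h/(1+|h|_H)$ given $z$. It depends on $z$ only through $\sigma(z)$, and it vanishes if and only if $h$ is a function of $z$. As an infimum of continuous functions, it is upper semicontinuous in the law of $(z,h)$.

If $\pi\in\calC$ and $\Delta_\pi(h|w)=0$, then $h=u(w)$ with $u\in L_a^0(\mu,H)$. Indeed, $(w^t,h^t)$ is independent of the later increments of $w$, so the conditional law of $h^t$ given $w^t$ equals its conditional law given $w$, which is a Dirac mass. If also $\Delta_\pi(h|x)=0$, then $I_W+u$ is invertible. Note that $\nu$ is strong if and only if $\Delta_{\pi_\nu}(h|w)=0$. In that case $\pi_\nu$ gives an API with
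\begin{equation}\label{strong}
U\mu=\nu,\qquad V^\nu\circ U=I_W,\qquad \ell(u)=\log L\circ U .
\end{equation}

\begin{lemma}\label{cont}
Let the probabilities $\nu_k=L^k\mu$ tend to $\nu=L\mu$ in total variation.
\begin{itemize}
\item[(i)] If $\pi_k\in\calC_p(\nu_k)$ and $\pi_k\to\pi$, then $\pi\in\calC_p(\nu)$.
\item[(ii)] $|h^{\nu_k}-h^\nu|_H\to0$ in $\nu$-probability. In particular $\pi_{\nu_k}\to\pi_\nu$.
\end{itemize}
\end{lemma}
\nproof
(i) Let $P_mh\in H$ have derivative $0$ on $[0,\frac1m]$ and $m(h(\frac im)-h(\frac{i-1}m))$ on $(\frac im,\frac{i+1}m]$, for $1\le i<m$. The contractions $P_m$ converge to the identity pointwise on $H$, hence uniformly on compact sets. Replacing $h$ by $P_mh$ in the stochastic integral turns $\ell$ into a continuous function $\ell^m$ on $W\times H$. For every $\pi'\in\calC$, stopping and Chebyshev's inequality give
$$
\pi'(|\ell-\ell^m|>\eps)\le\pi'(|h-P_mh|_H\geq\eta)+\eta^2/\eps^2 .
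$$
By tightness, $\ell^m\to\ell$ in probability, uniformly over $\pi$ and the $\pi_k$. By Lusin's theorem there is a continuous $\tilde L$ with $\nu(L\ne\tilde L)<\eps$, and then $\limsup_k\nu_k(|L^k-\tilde L|>\eps)\le\eps$. Hence the law of $(\ell,L^k(x))$ under $\pi_k$ tends to the law of $(\ell,L(x))$ under $\pi$. This proves (i).

(ii) Write $L_t^k=1+\int_0^t\alpha^kdW$. By Doob's inequality, $\sup_t|L^k_t-L_t|\to0$ in $\mu$-probability. Hence $\int_0^1|\alpha^k-\alpha|^2dt\to0$ in $\mu$-probability. It remains to divide, using $\inf_tL_t>0$ $\nu$-a.s.
\nqed

\begin{theorem}\label{exist}
Let $\nu=L\mu$ be a probability, let $n\ge2$ be an integer, and let $p=1/n$ or $p=1-1/n$. There is an API $U$ such that
$$
U\mu=\nu,\qquad L\circ U\;\rho(-\delta u)=p\quad\text{a.s.}
$$
If $p=1/n$, then $U$ can be chosen invertible, and its index is $n$.
\end{theorem}
\nproof
Let $G=\mathbb Z/n\mathbb Z$, identified with $\{0,\dots,n-1\}$. Let $I=\{0\}$ if $p=1/n$, and $I=G\setminus\{0\}$ otherwise, so that $p=|I|/n$. Let $\Phi$ be the set of classes of maps $\phi:W\to G$ with uniform law under $\nu$. It is nonempty, and complete for the distance $\nu(\phi\ne\phi')$. Put
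$$
\nu^\phi_j=\nu(\cdot\,|\,\phi\in j+I),\qquad \pi^\phi=\frac1n\sum_{j\in G}\pi_{\nu_j^\phi}.
$$
The measures $\nu^\phi_j$ have average $\nu$, and the density of $\nu_j^\phi$ equals $L/p$ almost surely under $\nu^\phi_j$. So $\pi^\phi\in\calC_p(\nu)$. By Lemma \ref{cont}(i), the closure $\calK$ of $\{\pi^\phi:\phi\in\Phi\}$ is contained in $\calC_p(\nu)$. We shall prove that
\begin{equation}\label{dense}
\{\pi\in\calK:\Delta_\pi(h|w)<\eta\}\ \text{ is dense in $\calK$ for every }\eta>0 .
\end{equation}
These sets are open in $\calK$. If $I=\{0\}$, the $\nu_j^\phi$ are mutually singular, so $\Delta_{\pi^\phi}(h|x)=0$, and the open sets $\{\Delta_\pi(h|x)<\eta\}$ are dense too. By Baire's theorem, some $\pi\in\calK$ then has $\Delta_\pi(h|w)=0$, and also $\Delta_\pi(h|x)=0$ if $I=\{0\}$. Thus (\ref{dense}) implies the theorem.

{\it Step 1: reduction to strong pieces.} Fix $j$. By Lemma \ref{cont}(ii) and upper semicontinuity, the set of $\phi$ for which $\nu_j^\phi$ is strong is a $G_\delta$ in $\Phi$. To see that it is dense, apply Theorem \ref{lusin} to $A_0=\{\phi\in j+I\}$. The sets $A\setminus A_0$ and $A_0\setminus A$ have the same measure, and $\nu$ has no atoms. Redefine $\phi$ on each of them so that it has the distribution which it had on the other. This gives $\phi'\in\Phi$, close to $\phi$, with $\{\phi'\in j+I\}=A$.

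By Baire's theorem, the $\phi$ for which all the $\nu^\phi_j$ are strong are dense in $\Phi$. Fix such a $\phi$. Since the map $\phi\mapsto\pi^\phi$ is continuous, it suffices for (\ref{dense}) to find $\phi_\eps\in\Phi$ such that, as $\eps\to0$,
\begin{equation}\label{goal}
\pi^{\phi_\eps}\to\pi^\phi,\qquad\Delta_{\pi^{\phi_\eps}}(h|w)\to0 .
\end{equation}
Under $\pi^\phi$, the drift is a function of $w$ and of the label $j$. We shall arrange that the label can be read from $w(\eps)$.

{\it Step 2: construction of $\phi_\eps$.} We work under $\nu$, and denote by $B$ the first coordinate of $V^\nu$. Let $(q^j)_{0\le j<n}$ solve
$$
dq^j_t=q^j_t\,(j-\bar q_t)\,dB_t,\qquad q^j_0=\frac1n,\qquad \bar q_t=\sum_{i=0}^{n-1}i\,q^i_t ,
$$
stopped at the first time $\sigma>0$ at which $\max_j|q^j-1/n|=n^{-2}$. These are bounded positive martingales. Their sum $\Sigma$ satisfies $d\Sigma=\bar q(1-\Sigma)dB$ up to $\sigma$, so $\Sigma=1$. Put $r^j=q^j_\eps$ if $I=\{0\}$, and $r^j=1-(n-1)q_\eps^j$ otherwise. In both cases $(r^j)$ is a probability vector, and
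$$
\sum_{i\in j+I}r^i=|I|\,q_\eps^j,\qquad E_\nu[r^j]=\frac1n .
$$
Define the $\calF_\eps$-measurable variables
$$
Y=B_\eps+\int_0^{\eps\wedge\sigma}\bar q_t\,dt,\qquad \psi=-\lfloor Y/\eps\rfloor\bmod n .
$$
As $\eps\to0$, all the $r^i$ tend to $1/n$. By the zero-one law, so do the $\nu(\phi=i|\calF_\eps)$. Use the uniform variable of Remark \ref{unif} to realize a maximal coupling, conditionally on $\calF_\eps$. This gives $\phi'_\eps:W\to G$ with
$$
\nu(\phi'_\eps=i\,|\,\calF_\eps)=r^{i-\psi},\qquad \nu(\phi'_\eps\ne\phi)\to0 .
$$
Set $\phi_\eps=\phi'_\eps-\psi$. Then $\nu(\phi_\eps=j|\calF_\eps)=r^j$, so $\phi_\eps\in\Phi$.

{\it Step 3: the drift of $\gamma_j=\nu_j^{\phi_\eps}$.} On $\calF_\eps$ we have $d\gamma_j/d\nu=nq^j_\eps$. By Girsanov's theorem,
\begin{equation}\label{early}
b^{\gamma_j}_t=b^\nu_t+1_{\{t\le\sigma\}}(j-\bar q_t)e_1\qquad\text{for }t\le\eps ,
\end{equation}
where $e_1$ is the first basis vector of $\R^d$. On $\{\sigma>\eps\}$, the first coordinate of $V^{\gamma_j}_\eps$ is therefore $Y-j\eps$. With $\theta_\eps(w)=-\lfloor w^{(1)}(\eps)/\eps\rfloor\bmod n$, where $w^{(1)}$ is the first coordinate, we obtain
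\begin{equation}\label{read}
\theta_\eps\circ V^{\gamma_j}=j+\psi\qquad\gamma_j\text{-a.s.\ on }\{\sigma>\eps\}.
\end{equation}
Next, let $\gamma_i'=\nu(\cdot|\phi'_\eps\in i+I)$. It tends to $\nu_i^\phi$ in total variation. On the set $\{j+\psi=i\}\in\calF_\eps$, the measures $\gamma_j$ and $\gamma'_i$ are proportional. So on this set they have the same F\"ollmer drift on $(\eps,1]$.

{\it Step 4: passage to the limit.} Let $(x,i)\in W\times G$ have the law
$$
|I|^{-1}1_{\{\phi'_\eps(x)\in i+I\}}\,\nu(dx).
$$
Put $j=i-\psi(x)$, $h=h^{\gamma_j}(x)$ and $w=x-h$. Then $j$ is uniform, and $x$ has the conditional law $\gamma_j$. So $(w,h)$ has the law $\pi^{\phi_\eps}$. As $\eps\to0$:
\begin{itemize}
\item The law of $(x,i)$ tends in total variation to $\frac1n\nu_i^\phi(dx)$.
\item $|h-h^{\nu_i^\phi}(x)|_H\to0$ in probability. On $(\eps,1]$ this follows from Step 3 and Lemma \ref{cont}(ii). On $[0,\eps]$ the norms of both drifts tend to $0$, by (\ref{early}).
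\item By (\ref{read}), $\theta_\eps(w)=i$ with probability tending to $1$.
\end{itemize}
Hence the law of $(w,h,\theta_\eps(w))$ converges to the law of a triple $(w,h,i)$ in which $i$ is uniform and $(w,h)$ has the conditional law $\pi_{\nu_i^\phi}$. In particular $\pi^{\phi_\eps}\to\pi^\phi$. In the limit, $h$ is a function of $(w,i)$, because the $\nu_i^\phi$ are strong. By upper semicontinuity,
$$
\Delta_{\pi^{\phi_\eps}}(h|w)=\Delta_{\pi^{\phi_\eps}}(h\,|\,w,\theta_\eps(w))\to0 .
$$
This proves (\ref{goal}).
\nqed

\noindent
We can now show that the bound of Theorem \ref{lower} is always attained.

\begin{theorem}\label{minimal}
Every probability $\nu=L\mu$ is the image of $\mu$ under an invertible API whose index is $N=1+1_{D_\nu}\circ U$.
\end{theorem}
\nproof
We follow the F\"ollmer drift as long as the noise determines the path, and then use Theorem \ref{exist}.

Since $V=V^\nu$ is an $(\calF_t)$-Brownian motion under $\nu$, the restriction of $\kappa(w,\cdot)$ to $\calF^0_t$ is an $\calF_t$-measurable function of $w$. Let $\zeta(w)$ be the largest $t$ such that $\kappa(w,\cdot)$ is carried by a single set $[x]_t$, and let $y(w)=x^{\zeta(w)}$ for this $x$. Then $\{\zeta\ge t\}\in\calF_t$. So $\zeta$ is a stopping time, and $y$ is a continuous adapted process stopped at $\zeta$. Let $\tau$ be an $(\calF^0_t)$-stopping time equal to $\zeta\circ V$ $\nu$-a.s. Under $\nu$ we have $x^\tau=y(Vx)$ and $D_\nu=\{\tau<1\}$ a.s. Thus $(\zeta,w^\zeta,y)$ has under $\mu$ the law of $(\tau,(Vx)^\tau,x^\tau)$ under $\nu$. By (\ref{raw}), the first two components of this triple are a.s.\ functions of the third.

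For $t<1$ and $r\in[0,1]$, put $\Theta_tx(r)=(1-t)^{-1/2}\big(x(t+(1-t)r)-x(t)\big)$. By the strong Markov property of $\mu$, on $\{\tau<1\}$ the conditional law of $\Theta_\tau x$ under $\nu$, given $x^\tau=y$, is $L^y\mu$, where
$$
L^y(\Theta_\tau x)=L(x)/L_\tau(x).
$$
Consider the pairs $(L',\pi)$, where $L'$ is a probability density and
$$
\pi\in\calC_{1/2}(L'\mu),\qquad\Delta_\pi(h|w)=\Delta_\pi(h|x)=0 .
$$
By Lemma \ref{cont}(i), they form a Borel subset of $L^1(\mu)\times\calC$. By Theorem \ref{exist}, every $L'$ occurs. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a universally measurable choice of $\pi$ as a function of $L'$. Apply it to $L^y$ and disintegrate. For almost every $y$ we get an invertible API $U^y=I_W+u^y$, with law $L^y\mu$ and index $2$, such that $U^y$ and its inverse $S^y$ are jointly measurable in $y$ and the path.

Define $Uw=y(w)$ on $[0,\zeta]$ and, if $\zeta<1$, complete the path by
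$$
\Theta_\zeta Uw=U^{y(w)}(\Theta_\zeta w).
$$
This process is adapted. On $\{\zeta<1\}$, the path $\Theta_\zeta w$ has the conditional law $\mu$ given $\calF_\zeta$. Hence $(\zeta,w^\zeta,y,U)$ has under $\mu$ the law of $(\tau,(Vx)^\tau,x^\tau,x)$ under $\nu$. It follows that $U\mu=\nu$, that $\tau\circ U=\zeta$, and that $V\circ U=I_W$ on $[0,\zeta]$. In particular $u=U-I_W$ takes its values in $H$, so $U$ is an API. The path $Uw$ determines $(\zeta,w^\zeta,y)$, and then $\Theta_\zeta w=S^y(\Theta_\zeta Uw)$. So $U$ is invertible.

By (\ref{split}), $\ell_\zeta(u)=\log L_\tau\circ U$. Thus $N=1$ on $\{\zeta=1\}$. On the set $\{\zeta<1\}=\{U\in D_\nu\}$, Brownian scaling gives
$$
\ell(u)-\ell_\zeta(u)=\ell(u^y)(\Theta_\zeta w)=\log\big(2L^y(\Theta_\zeta U)\big)=\log\frac{2L\circ U}{L_\tau\circ U}\,,
$$
so $N=2$ there.
\nqed

\section{\bf Solution of the variational problem}

\noindent
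We return to the notation $F,\nu,\Lambda,J$ of the introduction, and put $L=e^{F-f}$. By (\ref{gir}),
\begin{equation}\label{jensen}
E[e^{-\Lambda(u)}]\le e^{-F}.
\end{equation}
So $J(u)$ is defined for every $u\in L_a^0(\mu,H)$. By Jensen's inequality $J(u)\ge F$, with equality if and only if $\Lambda(u)=F$ a.s.

\begin{theorem}\label{main}
Let $f:W\to\R\cup\{+\infty\}$ be measurable with $0<E[e^{-f}]<\infty$, and let $c\in\R$.
\begin{itemize}
\item[(a)] There is an invertible API with $U\mu=\nu$ and $J(u)=c$ if and only if $c\ge F+s(\nu)\log2$.
\item[(b)] If $c>F$, the equation
\begin{equation}\label{path}
f\circ U+\delta u+\half|u|_H^2=c\qquad\mu\text{-a.s.}
\end{equation}
has a solution $u\in L^2_a(\mu,H)$ such that $U$ has an adapted inverse. It also has a solution with $U\mu=\nu$. If $c<F$, it has no solution. If $c=F$, it has a solution if and only if $s(\nu)=0$; this solution is unique and satisfies {\rm(\ref{strong})}.
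\item[(c)] If $c>F$, equation {\rm(\ref{path})} has an invertible solution with $U\mu=\nu$ if and only if $e^{c-F}$ is an integer.
\end{itemize}
If $H(\nu|\mu)<\infty$, all these drifts belong to $L_a^2(\mu,H)$.
\end{theorem}
\nproof
When $U\mu=\nu$ we have $\Lambda(u)=F+\ell(u)-\log L\circ U$. By Lemma \ref{energy}, the energy of $u$ is then $H(\nu|\mu)+J(u)-F$, which proves the last assertion. If $U$ is also invertible, then $\Lambda(u)=F+\log N$. So (c) follows from Theorems \ref{index} and \ref{exist}.

(a) The condition is necessary by Theorem \ref{lower}, and the shift $U$ of Theorem \ref{minimal} has cost $F+s(\nu)\log2$. To add any $a>0$ to this cost, choose $n\geq2$ and $A\in\calF^0_{1/2}$ with $\mu(A)\log n=a$. By Theorem \ref{exist} there is an invertible API $T'$ of index $n$ which preserves $\mu$. Let $T=I_W+\xi$ have no drift on $[0,1/2]$ and no drift outside $A$, and on $A$ let $\Theta_{1/2}Tw=T'(\Theta_{1/2}w)$. Then $T$ is invertible, it preserves $\mu$, and $\ell(\xi)=1_A\log n$. By (\ref{comp}), the cost of $U\circ T$ is $J(u)+a$.

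(b) Let $c>F$. Choose $k$ so large that $Z=E[e^{-f}1_{\{|f|\le k\}}]>e^{-c}$. Apply Theorem \ref{lusin} to $\nu(\cdot\,|\,|f|\le k)$, with $p=e^{-c}/Z$. It gives a set $A\subset\{|f|\le k\}$ such that $e^{c-f}1_A\,\mu$ is a strong probability. By (\ref{strong}), the corresponding API has an adapted inverse and satisfies $\ell(u)=c-f\circ U$. This is bounded, so $u\in L^2_a(\mu,H)$ by Lemma \ref{energy}.

For the second solution, write $e^{F-c}=\prod_{k\ge0}p_k$ with $p_k=1-1/n_k$. To do so, take for $n_k\ge2$ the least integer which keeps the partial product strictly above $e^{F-c}$. Let $U_0$ be given by Theorem \ref{exist} for $\nu$ and $p_0$. For $k\ge1$, let $T_k$ be given by the same theorem for $\mu$ and $p_k$. Let $T=I_W+\xi$ act as $T_k$, after Brownian scaling, on the increments over $[1-2^{1-k},1-2^{-k}]$. By Lemma \ref{energy} its energy is finite. It preserves $\mu$, and $\ell(\xi)=-\sum_{k\ge1}\log p_k$. By (\ref{comp}), $U_0\circ T$ has law $\nu$ and solves (\ref{path}).

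The case $c<F$ is excluded by (\ref{jensen}). Suppose that $\Lambda(u)=F$, that is, $e^{-\ell(u)}L\circ U=1$. Applying (\ref{gir}) to $gL$ gives $E[g\circ U]\le\int g\,d\nu$ for all $g\ge0$, so $U\mu=\nu$. Then $\ell(\xi)=0$ in (\ref{split}), and $V\circ U=I_W$ by Lemma \ref{energy}. Thus $\kappa(w,\cdot)$ is the Dirac mass at $Uw$. This shows that $s(\nu)=0$ and that $U$ is unique. The converse is (\ref{strong}).
\nqed

\begin{corollary}\label{bit}
For every probability $\nu$ with $H(\nu|\mu)<\infty$,
$$
\min\Big(\half E[|u|_H^2]:\ U\text{ is an invertible API},\ U\mu=\nu\Big)=H(\nu|\mu)+s(\nu)\log2 .
$$
\end{corollary}

\begin{remark}
Let $\nu$ be the law of the weak solution of Tsirelson's equation. Its drift is bounded, so $f=-\log L$ satisfies the hypotheses of \cite[Theorem 7]{U14}. A certain functional of the path is uniformly distributed on $[0,1]$ and independent of $V$ \cite[Chapter IX, \S3]{RY}. Hence $s(\nu)=1$, and the universal bound $H(\nu|\mu)+\log2$ given by Corollary \ref{bit} cannot be lowered. Every value $s\in[0,1]$ occurs: run Tsirelson's drift on $[1/2,1]$, and only on an event of $\calF_{1/2}$ of probability $s$.
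\end{remark}

\section{\bf The case of convex functionals}

\noindent
Recall that $f$ is $1$-convex if $h\mapsto f(\cdot+h)+\half|h|_H^2$ is a convex map on $H$ with values in $L^0(\mu)$, the value $+\infty$ being allowed. For such functionals the extra bit is never needed.

\begin{theorem}\label{convex}
Let $f$ be $1$-convex, with $0<E[e^{-f}]<\infty$ and $H(\nu|\mu)<\infty$. Then $s(\nu)=0$, so $J$ has a unique minimizer.
\end{theorem}
\nproof
Let $(w,h)$ and $(w,h')$ have the law $\pi_\nu$ and be conditionally independent given $w$. As in the Yamada--Watanabe theorem, $w$ is a Brownian motion in the joint filtration. Put $\bar h=(h+h')/2$.

Let $(\Pi_m)$ be finite dimensional orthogonal projections of $H$ which extend continuously to $W$ and increase to the identity. Put $f_m=-\log E[e^{-f}|\Pi_m]$. By Pr\'ekopa's theorem on Wiener space \cite{FU1}, $f_m+\half|\Pi_m\cdot|_H^2$ is a.s.\ equal to a convex function of $\Pi_m$. Also $f_m\to f$ $\mu$-a.s., and the laws of $w+h$, $w+h'$ and $w+\bar h$ are absolutely continuous. Therefore
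$$
f(w+\bar h)\le\half f(w+h)+\half f(w+h')+\frac18|h-h'|_H^2\quad\text{a.s.}
$$
By the parallelogram identity, $\Lambda(\bar h)\le\half(\Lambda(h)+\Lambda(h'))=F$. Since (\ref{jensen}) holds in the joint filtration, $\Lambda(\bar h)=F$. As in the proof of Theorem \ref{main}, $w+\bar h$ then has the law $\nu$. Taking expectations, we see that $h$, $h'$ and $\bar h$ all have the finite energy $H(\nu|\mu)$. This forces $h=h'$, so $h$ is a function of $w$.
\nqed

\begin{remark}
Theorem \ref{convex} applies to $\nu=\mu(\cdot|A)$ for every $H$-convex set $A$ of positive measure. So Theorem 12 of \cite{U14}, which excludes an invertible API with this law, does not hold. The half-space $A=\{W_1>0\}$, whose F\"ollmer drift is smooth before time $1$, is an elementary counterexample.
\end{remark}

\end{document}
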